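\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Lap}{\mathcal L}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\cov}{cov}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Cobordism classes of Hilbert schemes and Kummer varieties]
{On the Cobordism Classes of Hilbert Schemes of Points and Generalised Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oberdieck, Song and Voisin (\cite{osv}) determined the Milnor number of the Hilbert scheme $S^{[n]}$ of a K3 surface and asked for its value on an arbitrary smooth projective surface $S$. We answer their question by the formula
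\begin{multline*}
(-1)^{n-1}(2n)!\int_{S^{[n]}}\ch_{2n}(T_{S^{[n]}})\\
=\left(\frac{5n+4}{12}\binom{2n}{n}^2-2^{4n-3}\right)c_1(S)^2
-\frac{(n+1)(2n+1)}{12(2n-1)}\binom{2n}{n}^2c_2(S).
\end{multline*}
We also evaluate all products of two odd Chern characters, and we find all polynomial relations between the cobordism classes $[S^{[n]}]$. Finally, we prove that every Chern number of the generalised Kummer variety $A^{[[n]]}$ is divisible by $n^3$, as observed by Nieper-Wi\ss kirchen (\cite{nw}) for $n\le 8$, and that the largest integer dividing its complex cobordism class is $n$.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor number of a compact complex manifold $X$ of dimension $d$ is the integral of $d!\,\ch_d(T_X)$. It is non-zero precisely when $X$ can serve as a polynomial generator of the rational complex cobordism ring (see \cite{milnor}).

Ellingsrud, G\"ottsche and Lehn showed in \cite{egl} that the Chern numbers of the Hilbert scheme $S^{[n]}$ of $n$ points on a surface $S$ are universal polynomials in $c_1(S)^2$ and $c_2(S)$. For the Milnor number this polynomial is linear. Oberdieck, Song and Voisin (\cite{osv}) found the coefficient of $c_2(S)$. They concluded that the Hilbert schemes of a K3 surface freely generate the ring of cobordism classes whose Chern numbers involving an odd Chern class vanish. They calculated the coefficient of $c_1(S)^2$ by Bott's formula for $n\le12$ and posed the general case as a problem (\cite[Question~4.1]{osv}).

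Recently Wang and Zhou (\cite{wz}) studied the Chern characters of $T_{S^{[n]}}$ on an arbitrary surface. They reduced all integrals of products of odd Chern characters to those with two factors. For the latter they conjectured a closed formula, which implies that these integrals define a positive quadratic form.

In this article we compute in closed form both the Milnor number and the integrals of two odd Chern characters, for every $S$ and every $n$. This answers the question of \cite{osv} and proves the positivity predicted in \cite{wz}. It also shows that the theorem of \cite{egl} accounts for all polynomial relations between the classes $[S^{[n]}]$. Our tool is the rank one case of Nekrasov's Dyson--Schwinger equations (\cite{nekrasov}), which we prove in the form we need.

The last section deals with the generalised Kummer varieties $A^{[[n]]}$. Nieper-Wi\ss kirchen tabulated their Chern numbers for $n\le8$ in \cite{nw} and observed that they are positive and divisible by $n^3$. We prove the divisibility for all $n$ and determine the exact divisibility of the integral cobordism class. We do not decide the positivity.

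A remark on notation: we write $s_k:=k!\,\ch_k$ for the $k$-th power sum of the Chern roots of the tangent bundle, and $[z^k]F$ for the coefficient of $z^k$ in a series $F$.

\section{Complex cobordism}

\subsection{The cobordism ring}

Let $\Omega^{\mathrm U}$ be the complex cobordism ring, graded by complex dimension, and let $\Omega:=\Omega^{\mathrm U}\otimes\Q$. By Milnor's results (\cite{milnor}), $\Omega^{\mathrm U}$ is torsion free and
\[
[X]\mapsto\int_X\exp\Big(\sum_{k\ge1}t_ks_k\Big)
\]
is an isomorphism of $\Omega$ onto $\Q[t_1,t_2,\dots]$, where $t_k$ has degree $k$. We identify these two rings. For example, $[\PP^1\times\PP^1]=4t_1^2$.

A power series $f$ with constant term one over a $\Q$-algebra defines a complex genus $\phi$. For a line bundle $L$ on a manifold $X$ with Chern roots $x_i$ we put
\[
\phi(X,L):=\int_Xe^{c_1(L)}\prod_if(x_i),\qquad\phi(X):=\phi(X,\mathcal O_X).
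\]

\begin{defn}
Let $\kappa\colon\Omega\to\Q[b_1,b_2,\dots]$ be the genus of the series
\[
\frac{x}{1-e^{-x}}\Big(1+\sum_{j\ge1}b_j(e^x-1)^j\Big).
\]
\end{defn}

By the Hirzebruch--Riemann--Roch formula, the coefficients of $\kappa(X,L)$ are Euler characteristics of virtual bundles. Hence $\kappa(X,L)\in\Z[b_1,b_2,\dots]$. The theorem of Hattori and Stong is a converse to this:

\begin{thm}\label{thm:hs}
A homogeneous element $\alpha\in\Omega$ lies in $\Omega^{\mathrm U}$ if and only if $\kappa(\alpha)\in\Z[b_1,b_2,\dots]$.
\end{thm}

\begin{proof}
See \cite{hattori} and \cite{stong}.
\end{proof}

\subsection{Hilbert schemes of points}

For a smooth projective surface $S$, the Hilbert scheme $S^{[n]}$ of subschemes of length $n$ is a projective manifold of dimension $2n$. We rely on two results about its cobordism class.

\begin{thm}\label{thm:egl}
There are classes $C_n,D_n\in\Omega$ of degree $2n$ such that for every smooth projective surface $S$,
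\[
\ln\sum_{n\ge0}[S^{[n]}]q^n=\sum_{n\ge1}\big(c_1(S)^2C_n+c_2(S)D_n\big)q^n.
\]
\end{thm}

\begin{proof}
See the main theorem of \cite{egl} and its corollary.
\end{proof}

\begin{thm}\label{thm:osv}
For a K3 surface $S$ and $n\ge1$,
\[
\int_{S^{[n]}}\ch_{2n}(T_{S^{[n]}})=(-1)^n\frac{(2n+2)!}{n!^4\,(2n-1)}.
\]
\end{thm}

\begin{proof}
See \cite[Theorem~3.1]{osv}.
\end{proof}

\begin{lem}\label{lem:linear}
Let $i,j\ge1$ and $n=i+j-1$. The numbers $\int_{S^{[n]}}s_{2n}$ and $\int_{S^{[n]}}s_{2i-1}s_{2j-1}$ are universal linear forms in $c_1(S)^2$ and $c_2(S)$.
\end{lem}

\begin{proof}
Up to a factor $2$ when $i=j$, they are the coefficients of $t_{2n}$ and $t_{2i-1}t_{2j-1}$ in $[S^{[n]}]$. These monomials do not occur in a product of two or more classes of positive even degree. So they have the same coefficients in $[S^{[n]}]$ as in $c_1(S)^2C_n+c_2(S)D_n$.
\end{proof}

\section{Integrals over the Hilbert schemes of the affine plane}

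\subsection{Sums over partitions}

Let $(\C^*)^2$ act on $\C^2$ with tangent weights $\e_1,\e_2$, and put $\e:=\e_1+\e_2$. The fixed points of $(\C^2)^{[n]}$ are the monomial ideals $\mathcal I_\lambda$, indexed by the Young diagrams $\lambda\subset\Z_{\ge0}^2$ with $n$ boxes. We identify a box $(a,b)$ with its content $c=a\e_1+b\e_2$. Let $\lambda^+$ and $\lambda^-$ be the sets of boxes that can be added to and removed from $\lambda$, and set
\begin{equation}\label{eq:E}
E_\lambda(x):=1-(1-e^{x\e_1})(1-e^{x\e_2})\sum_{c\in\lambda}e^{xc}
=\sum_{c\in\lambda^+}e^{xc}-\sum_{c\in\lambda^-}e^{x(c+\e)}.
\end{equation}
The tangent space at $\mathcal I_\lambda$ has the class $\chi(\mathcal O,\mathcal O)-\chi(\mathcal I_\lambda,\mathcal I_\lambda)$ (see \cite{es} and \cite{egl}). Its weights $\omega$ are therefore given by
\begin{equation}\label{eq:T}
T_\lambda(x):=\sum_\omega e^{x\omega}
=\frac{1-E_\lambda(x)E_\lambda(-x)}{(1-e^{-x\e_1})(1-e^{-x\e_2})}.
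\end{equation}
We denote their product by $e_\lambda$.

Let $R:=\Q[\e_1,\e_2,q]$ and $\Lambda:=R[p_2,p_3,\dots]$. These rings are graded by $\deg\e_1=\deg\e_2=1$, $\deg q=2$ and $\deg p_k=k$. Put
\[
E(x):=1+\sum_{k\ge2}p_k\frac{x^k}{k!},\qquad
Y(u):=u\exp\Big(-\sum_{k\ge2}\frac{p_k}{k\,u^k}\Big).
\]
We evaluate elements of $\Lambda$ at $\lambda$ by substituting $E_\lambda$ for $E$. Under this substitution $Y$ becomes the expansion at $u=\infty$ of
\[
Y_\lambda(u)=\frac{\prod_{c\in\lambda^+}(u-c)}{\prod_{c\in\lambda^-}(u-c-\e)}.
\]
With $\tau(z):=z/(1-e^{-z})$, we define $\hat s_k\in\Lambda$ of degree $k+2$ by
\begin{equation}\label{eq:shat}
\hat s(x):=\sum_{k\ge0}\hat s_k\frac{x^k}{k!}
=\tau(x\e_1)\tau(x\e_2)\,\frac{1-E(x)E(-x)}{x^2}.
\end{equation}
By \eqref{eq:T}, $\hat s_k(\lambda)$ is $\e_1\e_2$ times the restriction of the equivariant class $s_k$ to $\mathcal I_\lambda$.

\begin{defn}
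Let $Z:=\sum_\lambda q^{|\lambda|}/e_\lambda$. The \emph{mean} of $\Phi\in\Lambda$ is
\[
\av\Phi:=\frac1Z\sum_\lambda\frac{q^{|\lambda|}}{e_\lambda}\Phi(\lambda)\in\Q(\e_1,\e_2)[[q]].
\]
\end{defn}

The next lemma expresses the duality between Kerov's transition and cotransition measures (\cite{kerov}).

\begin{lem}\label{lem:box}
If $\mu$ arises from $\lambda$ by adding the box $c$, then
\[
\frac1{e_\mu}\operatorname*{Res}_{u=c}Y_\mu(u+\e)=\frac1{e_\lambda}\operatorname*{Res}_{u=c}\frac1{Y_\lambda(u)}.
\]
\end{lem}

\begin{proof}
We have $E_\lambda-E_\mu=(1-e^{x\e_1})(1-e^{x\e_2})e^{xc}$. So \eqref{eq:T} gives
\[
T_\mu(x)-T_\lambda(x)=\big(e^{-xc}E_\lambda(x)-1\big)+\big(e^{x(c+\e)}E_\mu(-x)+1\big).
\]
By \eqref{eq:E}, neither bracket contains the weight zero. The product of the weights of the first bracket, counted with their signed multiplicities, is $Y_\lambda'(c)$; no sign appears because $\lambda^+\setminus\{c\}$ and $\lambda^-$ have the same number of elements. For the second bracket the product is $\operatorname{Res}_{u=c}Y_\mu(u+\e)$. The product of these two expressions is $e_\mu/e_\lambda$.
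\end{proof}

Let $\Phi\mapsto\Phi^u$ be the $R$-algebra homomorphism $\Lambda\to\Lambda[u]$ with
\[
p_k^u:=p_k+(u+\e_1)^k+(u+\e_2)^k-u^k-(u+\e)^k.
\]
In the situation of Lemma~\ref{lem:box} we have $\Phi(\mu)=\Phi^u(\lambda)|_{u=c}$. Note that $\Phi^u-\Phi$ is divisible by $\e_1\e_2$. We write $[\,\cdot\,]_-$ for the part of a Laurent series in $u^{-1}$ that consists of the negative powers of $u$.

For $\Phi=1$, the following identity is the rank one case of the equations of \cite{nekrasov}.

\begin{prop}\label{prop:ds}
For every $\Phi\in\Lambda$,
\[
\av{\Phi\cdot\big(Y(u+\e)-u-\e\big)}=q\av{\big[\Phi^u/Y(u)\big]_-}.
\]
\end{prop}

\begin{proof}
Since $Y_\mu(u+\e)=u+\e+O(u^{-1})$, the partial fraction decompositions are
\begin{align*}
Y_\mu(u+\e)-u-\e&=\sum_{c\in\mu^-}\frac1{u-c}\operatorname*{Res}_{v=c}Y_\mu(v+\e),\\
\big[\Phi^u(\lambda)/Y_\lambda(u)\big]_-&=\sum_{c\in\lambda^+}\frac{\Phi(\lambda\cup\{c\})}{u-c}\operatorname*{Res}_{v=c}\frac1{Y_\lambda(v)}.
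\end{align*}
Thus both sides of the claim are sums over the pairs $\lambda\subset\mu$ that differ by one box. They agree term by term by Lemma~\ref{lem:box}.
\end{proof}

Define $r_k\in\Lambda$ by
\[
\sum_{k\ge2}r_ku^{1-k}:=Y(u+\e)-u-\e-\frac q{Y(u)}.
\]
Then $r_k$ is homogeneous of degree $k$, and $r_k+p_k/k\in R[p_2,\dots,p_{k-1}]$. Hence $\Lambda=R[r_2,r_3,\dots]$. Proposition~\ref{prop:ds} now reads
\begin{equation}\label{eq:ds}
\av{\Phi\,r_k}=q\av{[u^{1-k}]\frac{\Phi^u-\Phi}{Y(u)}}.
\end{equation}

\begin{prop}\label{prop:limit}
For every $\Phi\in\Lambda$ we have $\av\Phi\in R$ and
\[
\av\Phi\equiv\Phi|_{r_2=r_3=\dots=0}\pmod{\e_1\e_2}.
\]
\end{prop}

\begin{proof}
The mean is $R$-linear and $\av1=1$. So it suffices to show that every non-constant monomial $\Phi r_k$ in the $r$'s has its mean in $\e_1\e_2R$. We use induction on its degree $d$. By \eqref{eq:ds}, $\av{\Phi r_k}=q\e_1\e_2\av\Psi$ for some $\Psi\in\Lambda$ that is homogeneous of degree $d-4$. As $\Psi$ is an $R$-linear combination of monomials of degree less than $d$, we have $\av\Psi\in R$.
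\end{proof}

\subsection{Means and covariances}

By homogeneity we lose nothing in putting $q=-1$. We shall use the Laurent series $\rho:=\sqrt{u^2-4}=u-2u^{-1}-\dots$ and $w:=(u+\rho)/2$, for which $u=w+w^{-1}$ and $\rho=w-w^{-1}$. We shall also use the Bessel series $I_k=I_{-k}$ defined by
\[
e^{xu}=\sum_{k\in\Z}I_k(x)w^k,\qquad\text{i.e.}\qquad
I_k(x)=\sum_{m\ge0}\frac{x^{2m+k}}{m!\,(m+k)!}\quad(k\ge0).
\]
They satisfy $x(I_{k-1}-I_{k+1})=kI_k$. Vandermonde's identity gives
\begin{equation}\label{eq:vdm}
I_0(x)I_k(x)=\sum_{m\ge0}\binom{2m+k}{m}^2\frac{x^{2m+k}}{(2m+k)!}\qquad(k\ge0).
\end{equation}
Let $\Lap\colon x^k/k!\mapsto u^{-k-1}$ be the formal Laplace transform, and let $\partial:=\mathrm d/\mathrm du$. Comparing coefficients shows that
\begin{equation}\label{eq:lap}
\partial\Lap(F)=-\Lap(xF),\qquad\Lap(I_k)=\frac{w^{-k}}\rho\quad(k\ge0),\qquad\Lap(xI_0')=\frac4{\rho^3}.
\end{equation}

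\begin{prop}\label{prop:mean}
For every $n\ge1$ there is a rational number $\beta_n$ such that
\[
[q^n]\av{\hat s_{2n}}=(-1)^{n-1}\left(\frac{5n+4}{12}\binom{2n}{n}^2-2^{4n-3}\right)\e^2+\beta_n\e_1\e_2.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:limit}, the left-hand side is a quadratic form in $\e_1,\e_2$. Transposing diagrams shows that it is symmetric. We may therefore put $\e_2=0$, so that $\e=\e_1$, and $q=-1$. Again by Proposition~\ref{prop:limit}, means are then obtained by evaluation at the solution $Y$ of
\begin{equation}\label{eq:diff}
Y(u)+\frac1{Y(u-\e)}=u.
\end{equation}
This is the recursion for quotients of Bessel functions; for its role in gauge theory compare \cite{poghossian}. We solve it to second order in $\e$ by the WKB method.

Put $\eta:=\frac{\e\partial}{e^{\e\partial}-1}\ln Y=\eta_0+\e\eta_1+\e^2\eta_2+\cdots$. Modulo $\e^3$ we have
\[
\ln Y(u)\equiv\eta+\frac\e2\eta'+\frac{\e^2}6\eta'',\qquad
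\ln Y(u-\e)\equiv\eta-\frac\e2\eta'+\frac{\e^2}6\eta''.
\]
So \eqref{eq:diff} becomes $2\cosh(\eta+\e^2\eta''/6)\equiv u\,e^{-\e\eta'/2}$. In order zero this gives $\eta_0=\ln w$ and $\eta_0'=1/\rho$. In the next two orders it gives
\[
\rho\eta_1=-\frac u{2\rho},\qquad
\rho\Big(\eta_2+\frac{\eta_0''}6\Big)+\frac u2\eta_1^2=-\frac u2\eta_1'+\frac u{8\rho^2}.
\]
Using $\rho'=u/\rho$ and $u^2=\rho^2+4$, we find
\[
\eta_1=-\frac14\Big(\frac1{u-2}+\frac1{u+2}\Big),\qquad
\eta_2=-\frac u{12\rho^3}-\frac{5u}{2\rho^5}=\partial\Big(\frac1{12\rho}+\frac5{6\rho^3}\Big).
\]

Since $\partial\ln Y=\Lap(E)$, we have $\eta'=\Lap(G)$ for $G(x):=\tau(\e x)E(x)$. By \eqref{eq:lap},
\[
G\equiv I_0+\frac{\e x}2\cosh2x+\e^2x^2\Big(\frac{I_0}{12}+\frac{5xI_0'}{24}\Big)\pmod{\e^3},
\]
and hence
\[
G(x)G(-x)\equiv I_0^2+\e^2x^2\Big(\frac{I_0^2}6+\frac{5x(I_0^2)'}{24}-\frac{\cosh^22x}4\Big)\pmod{\e^3}.
\]
Now \eqref{eq:shat} gives
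\[
\av{\hat s(x)}=\frac1{x^2}\Big(\tau(\e x)-\frac{e^{\e x}-1}{\e x}G(x)G(-x)\Big),
\]
so that
\[
[\e^2]\av{\hat s(x)}=\frac1{12}-\frac{I_0^2}3-\frac{5x(I_0^2)'}{24}+\frac{1+\cosh4x}8.
\]
By \eqref{eq:vdm}, the coefficient of $x^{2n}/(2n)!$ in this series is $2^{4n-3}-\frac{5n+4}{12}\binom{2n}n^2$. As $\av{\hat s_{2n}}$ has degree $2n+2$ and $q=-1$, this number is $(-1)^n$ times the coefficient of $q^n\e^2$.
\end{proof}

By Proposition~\ref{prop:limit}, the \emph{covariance}
\[
\cov(\Phi,\Psi):=\frac{\av{\Phi\Psi}-\av\Phi\av\Psi}{\e_1\e_2}
\]
of two elements of $\Lambda$ lies in $R$. Let $(\Phi,\Psi)\in\Q$ be its value at $\e_1=\e_2=0$, $q=-1$. Let $o$ be the point of $\operatorname{Spec}\Lambda$ given by these values and by $r_2=r_3=\dots=0$. At this point $Y=w$ and $E=I_0$. The next lemma is a form of the covariance in Kerov's central limit theorem (see \cite{io}).

\begin{lem}\label{lem:cov}
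The number $(\Phi,\Psi)$ is a bilinear function of the differentials of $\Phi$ and $\Psi$ at $o$ with respect to the $p_k$. It is given by
\[
\big(E(x),E(y)\big)=-xy\sum_{k\ge1}k\,I_k(x)I_k(y).
\]
\end{lem}

\begin{proof}
At $\e_1=\e_2=0$, the map $\Phi\mapsto(\Phi^u-\Phi)/\e_1\e_2$ becomes the derivation
\[
\nabla:=-\sum_{k\ge2}k(k-1)u^{k-2}\frac{\partial}{\partial p_k}.
\]
Adding elements of $R$ to $\Phi$ and $\Psi$ changes neither their covariance nor their differentials. So we may assume that both lie in the ideal generated by the $r_k$, say $\Psi=\sum\Psi_kr_k$. Then $\av\Phi\av\Psi$ is divisible by $(\e_1\e_2)^2$. From \eqref{eq:ds} applied to $\Phi\Psi_k$, from Proposition~\ref{prop:limit} and from $\Phi(o)=0$ we obtain
\begin{equation}\label{eq:cov}
(\Phi,\Psi)=-\sum_{k\ge2}\frac{\partial\Psi}{\partial r_k}(o)\cdot[u^{1-k}]\frac{(\nabla\Phi)(o)}w.
\end{equation}
This proves the first claim.

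The differential of $\sum r_ku^{1-k}$ at $o$ is $\rho\,\mathrm d\ln Y$, and $\nabla E(x)=-x^2e^{xu}$. For $k\ge1$ the sum $w^k+w^{-k}$ is a polynomial in $u$, so $[w^k]_-=-w^{-k}$. Therefore \eqref{eq:cov} yields
\begin{align*}
\rho\cdot\big(E(x),\ln(Y(u)/u)\big)&=x^2\big[e^{xu}/w\big]_-\\
&=x^2\sum_{k\ge1}\big(I_{k-1}(x)-I_{k+1}(x)\big)w^{-k}
=x\sum_{k\ge1}k\,I_k(x)w^{-k}.
\end{align*}
Divide by $\rho$, apply $\partial$, and use $\partial\ln Y=\Lap(E)$ together with \eqref{eq:lap}.
\end{proof}

\begin{prop}\label{prop:odd}
For $i,j\ge1$ and $n=i+j-1$,
\[
[q^n]\cov(\hat s_{2i-1},\hat s_{2j-1})
=(-1)^{n-1}\e^2\sum_{l\ge0}(2l+1)\binom{2i-1}{i+l}^2\binom{2j-1}{j+l}^2.
\]
\end{prop}

\begin{proof}
By \eqref{eq:shat}, the series $e^{-x\e/2}\hat s(x)$ is even in $x$. Hence
\[
\hat s_{2i-1}\equiv\frac{2i-1}2\,\e\,\hat s_{2i-2}\pmod{\e^2\Lambda}.
\]
The covariance in question has degree $2n+2$. So it is $\e^2$ times an element of $R$ of degree $2n$, and its coefficient of $q^n$ equals
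\[
(-1)^n\e^2\,\frac{(2i-1)(2j-1)}4\,(\hat s_{2i-2},\hat s_{2j-2}).
\]
The differential of $\hat s(x)$ at $o$ is $-x^{-2}I_0(x)\big(\mathrm dE(x)+\mathrm dE(-x)\big)$. Lemma~\ref{lem:cov} therefore gives
\[
\big(\hat s(x),\hat s(y)\big)=-\frac4{xy}\sum_{l\ge0}(2l+1)\,I_0(x)I_{2l+1}(x)\,I_0(y)I_{2l+1}(y).
\]
Take the coefficient of $x^{2i-2}y^{2j-2}$ by means of \eqref{eq:vdm}.
\end{proof}

\section{Milnor numbers of Hilbert schemes}

It remains to pass from the affine plane to projective surfaces. This gives our main theorem.

\begin{thm}\label{thm:main}
Let $S$ be a smooth projective surface and $n\ge1$. Then
\begin{multline}\label{eq:milnor}
(-1)^{n-1}\int_{S^{[n]}}s_{2n}
=\left(\frac{5n+4}{12}\binom{2n}{n}^2-2^{4n-3}\right)c_1(S)^2\\
-\frac{(n+1)(2n+1)}{12(2n-1)}\binom{2n}{n}^2c_2(S).
\end{multline}
For $i,j\ge1$ with $i+j=n+1$,
\begin{equation}\label{eq:oddmain}
(-1)^{n-1}\int_{S^{[n]}}s_{2i-1}s_{2j-1}
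=c_1(S)^2\sum_{l\ge0}(2l+1)\binom{2i-1}{i+l}^2\binom{2j-1}{j+l}^2.
\end{equation}
\end{thm}

\begin{proof}
First let $S$ be toric. An index $P$ will mean that $\e_1,\e_2$ are replaced by the tangent weights at the fixed point $P\in S$. A fixed point of $S^{[n]}$ consists of one Young diagram for each $P$, and its tangent space is the sum of the corresponding tangent spaces. So the localisation formula gives $\prod_PZ_P=\sum_nq^n\int_{S^{[n]}}1=1$. For the equivariant integrals of the power sums it then gives
\begin{align*}
M_a:=\sum_nq^n\int_{S^{[n]}}s_a&=\sum_P\Big(\frac{\av{\hat s_a}}{\e_1\e_2}\Big)_P,\\
\sum_nq^n\int_{S^{[n]}}s_as_b&=M_aM_b+\sum_P\Big(\frac{\cov(\hat s_a,\hat s_b)}{\e_1\e_2}\Big)_P.
\end{align*}
The coefficient $[q^m]M_a$ is a homogeneous polynomial of degree $a-2m$ in the equivariant parameters. For odd $a$ and $b$ with $a+b=2n$, this forces $[q^n]M_aM_b=0$. Furthermore,
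\[
\sum_P\Big(\frac{\e^2}{\e_1\e_2}\Big)_P=c_1(S)^2,\qquad\sum_P1=c_2(S).
\]
Now Proposition~\ref{prop:odd} gives \eqref{eq:oddmain}. Proposition~\ref{prop:mean} gives \eqref{eq:milnor}, with $(-1)^{n-1}\beta_n$ as the coefficient of $c_2(S)$.

The toric surfaces $\PP^2$ and $\PP^1\times\PP^1$ have linearly independent pairs of Chern numbers. By Lemma~\ref{lem:linear}, both formulas therefore hold for every $S$. Finally, for a K3 surface Theorem~\ref{thm:osv} shows that
\[
24\beta_n=(-1)^n\frac{(2n+2)(2n+1)}{2n-1}\binom{2n}n^2.\qedhere
\]
\end{proof}

\begin{rmk}
For $n=1,\dots,6$, formula \eqref{eq:milnor} gives
\[
\frac12,\quad-\frac5{12},\quad\frac{91}{540},\quad-\frac{67}{1680},\quad\frac{5599}{907200},\quad-\frac{8047}{11975040}
\]
for the coefficient of $c_1(S)^2$ in $\int_{S^{[n]}}\ch_{2n}$. These are the values listed in \cite{osv}.
\end{rmk}

\begin{cor}
Unless $c_1(S)^2=c_2(S)=0$, the Milnor number of $S^{[n]}$ vanishes for at most finitely many $n$.
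\end{cor}

\begin{proof}
We have $\binom{2n}n^2\sim16^n/\pi n$. So the right-hand side of \eqref{eq:milnor}, divided by $16^n$, tends to $\big((10-3\pi)c_1(S)^2-2c_2(S)\big)/24\pi$. This is non-zero because $\pi$ is irrational.
\end{proof}

\begin{cor}
If $c_1(S)^2>0$, the symmetric matrix $\big(\int_{S^{[i+j-1]}}\ch_{2i-1}\ch_{2j-1}\big)_{1\le i,j\le N}$ is positive definite for every $N$.
\end{cor}

\begin{proof}
By \eqref{eq:oddmain}, its quadratic form is
\[
c_1(S)^2\sum_{l=0}^{N-1}(2l+1)\bigg(\sum_{i=l+1}^N\frac{(-1)^i}{(2i-1)!}\binom{2i-1}{i+l}^2z_i\bigg)^2.
\]
The $N$ linear forms occurring here are triangular, hence independent.
\end{proof}

The next corollary extends the main theorem of \cite{osv} on Hilbert schemes to arbitrary surfaces. It implies that every polynomial relation between classes of Hilbert schemes of points follows from Theorem~\ref{thm:egl}.

\begin{cor}
Let $S_1$ and $S_2$ be smooth projective surfaces whose pairs $(c_1^2,c_2)$ are linearly independent. Then the classes $[S_1^{[n]}]$ and $[S_2^{[n]}]$, $n\ge1$, are algebraically independent in $\Omega$. For every compact complex manifold $X$ of even dimension there is a $k\ge0$ such that $[X\times(\PP^1\times\PP^1)^k]$ is a rational polynomial in them.
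\end{cor}

\begin{proof}
By Theorem~\ref{thm:egl}, it suffices to prove this for the classes $C_n$ and $D_n$. Let $\Omega_{\mathrm{ev}}\subset\Omega$ be the part of even degree. Then $\Omega_{\mathrm{ev}}[t_1^{-2}]$ is the polynomial ring over $\Q[t_1^{\pm2}]$ in the variables
\begin{equation}\label{eq:vars}
t_2,\quad t_4,\quad t_1t_3,\quad t_6,\quad t_1t_5,\quad\dots
\end{equation}
The Hilbert schemes of a K3 surface have no odd Chern characters. So $D_n\in\Q[t_2,t_4,\dots,t_{2n}]$, and its coefficient of $t_{2n}$ is non-zero by Theorem~\ref{thm:osv}. For $n\ge2$, the coefficient of $t_1t_{2n-1}$ in $C_n$ is non-zero by \eqref{eq:oddmain}. All other monomials of $C_n$ involve only $t_1,\dots,t_{2n-2}$ and $t_{2n}$.

Thus $D_1,D_2,C_2,D_3,C_3,\dots$ arise from \eqref{eq:vars} by an invertible triangular substitution over $\Q[t_1^{\pm2}]$. Both claims follow, since $2C_1+D_1=t_1^2=\frac14[\PP^1\times\PP^1]$.
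\end{proof}

\section{The generalised Kummer varieties}

\subsection{Genera of generalised Kummer varieties}

Let $A$ be an abelian surface and $n\ge1$.

\begin{defn}
The \emph{generalised Kummer variety} $A^{[[n]]}$ consists of those points of $A^{[n]}$ whose underlying zero-cycle sums to $0\in A$.
\end{defn}

By \cite{beauville}, it is a projective manifold of dimension $2n-2$ with Todd genus $n$. Its deformation type does not depend on $A$. The translation map
\[
\nu\colon A\times A^{[[n]]}\to A^{[n]},\qquad(a,\xi)\mapsto\xi+a,
\]
is a base change of multiplication by $n$ on $A$, hence \'etale of degree $n^4$.

For a line bundle $L$ on $A$, let $L_n$ be the line bundle on $A^{[n]}$ induced by $L^{\boxtimes n}$ via the symmetric product. We need the following result of Nieper-Wi\ss kirchen.

\begin{thm}\label{thm:nw}
For every complex genus $\phi$ and every line bundle $L$ on $A$,
\[
\sum_{n\ge0}\phi(A^{[n]},L_n)q^n
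=\exp\bigg(\frac{c_1(L)^2}2\sum_{n\ge1}\frac{\phi(A^{[[n]]})}{n^2}q^n\bigg).
\]
\end{thm}

\begin{proof}
It is shown in \cite{nw} that the left-hand side is $\exp(c_1(L)^2A_\phi)$ for a series $A_\phi$ depending only on $\phi$, and that $\sum_n\phi(A^{[[n]]})q^n=2(q\frac{\mathrm d}{\mathrm dq})^2A_\phi$. For this form of the second identity see also \cite{nwell}.
\end{proof}

\subsection{Divisibility}

\begin{thm}\label{thm:div}
Let $n\ge1$.
\begin{enumerate}
\item Every Chern number of $A^{[[n]]}$ is divisible by $n^3$.
\item The class $[A^{[[n]]}]$ is divisible in $\Omega^{\mathrm U}$ by a positive integer $m$ if and only if $m$ divides $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Xi\subset A^{[n]}\times A$ be the universal subscheme, and put
\[
\zeta:=\mathrm{pr}_{1*}\big([\Xi]\cdot\mathrm{pr}_2^*[0]\big)\in H^4(A^{[n]},\Z).
\]
Choose a reduced subscheme $\xi\in A^{[[n]]}$. The flat family $\Xi$ pulls back along $a\mapsto\xi+a$ to the disjoint union of the graphs of $n$ translations of $A$. Hence $\nu^*\zeta$ has degree $n$ on $A\times\{\xi\}$.

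Let $c_I$ be a monomial of degree $2n-2$ in the Chern classes. As $\nu$ is \'etale and $T_A$ is trivial, $\nu^*c_I(A^{[n]})$ is the pull-back of the top degree class $c_I(A^{[[n]]})$. It follows that
\[
n\int_{A^{[[n]]}}c_I=\int_{A\times A^{[[n]]}}\nu^*(\zeta\,c_I)=n^4\int_{A^{[n]}}\zeta\,c_I,
\]
and the last integral is an integer.

(2) The condition $m\mid n$ is necessary, because the Todd genus is integral on $\Omega^{\mathrm U}$. For the converse we may assume that $A$ carries a principal polarisation $L$, so that $c_1(L)^2=2$. The series $H:=\sum_n\kappa(A^{[n]},L_n)q^n$ has constant term one and coefficients in $\Z[b_1,b_2,\dots]$. By Theorem~\ref{thm:nw},
\[
\sum_{n\ge1}\frac{\kappa(A^{[[n]]})}n\,q^n=\frac qH\frac{\mathrm dH}{\mathrm dq}\in\Z[b_1,b_2,\dots][[q]].
\]
So $[A^{[[n]]}]/n$ lies in $\Omega^{\mathrm U}$ by Theorem~\ref{thm:hs}.
\end{proof}

\begin{rmk}
The exponent $3$ cannot be raised. The Euler number of $A^{[[n]]}$ is $n^3\sum_{d\mid n}d$ (see \cite{gs}), which is not divisible by $n^4$ when $n$ is prime. For $n=4$ the Chern numbers are $30208$, $6784$ and $448$ (see \cite{nw}), and their greatest common divisor is exactly $4^3$.
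\end{rmk}

\end{document}
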